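\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ldet}{\lambda_{det}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sharp phase transition for detection at arbitrary speed\\ among moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
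Particles start from a Poisson point process of intensity $\lambda$ in $\RR^d$, $d\ge2$, and move as independent Brownian motions. A target that knows their entire future, and has maximum speed $S\in(0,\infty]$, tries to stay at distance larger than $1$ from all of them. We prove that, for every $\lambda$ above the critical intensity $\ldet(S)$, the probability that it can do so up to time $t$ decays exponentially if $d\geq3$, and equals $\exp\big(-(2\pi+o(1))(\sqrt\lambda-\sqrt{\ldet(S)})^2\,t/\log t\big)$ if $d=2$. In the plane we also prove that a target of unbounded speed can escape forever at some intensities for which the vacant set does not percolate. This establishes a conjecture of Stauffer in full for $d=2$, and its sharpness part in all dimensions.
\newline
\newline
\emph{Keywords and phrases.} Poisson point process, target detection, space-time percolation, sharp phase transition.
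\newline
MSC 2020 \emph{subject classifications.} Primary 60K35; Secondary 60G55, 82C43.
\end{abstract}

\section{Introduction}

Fix $d\ge2$, let $P_x$ be the law of a standard Brownian motion in $\RR^d$ started at $x$, and put $\mu=\int_{\RR^d}P_x\,dx$. Let $\Pi$ be a Poisson point process of paths with intensity $\lambda\mu$. Its elements are called \emph{particles}. Their positions at time $t$ form a Poisson point process $\eta_t$ of intensity $\lambda$, and the system is stationary and reversible. We write $B(x,r)$ for the closed ball of radius $r$ around $x$.

A \emph{target} moves among the particles with maximum speed $S\in(0,\infty]$. A \emph{trajectory} is a continuous function $g$ from a time interval to $\RR^d$, which is required to be $S$-Lipschitz if $S<\infty$. It is \emph{undetected} if $|g(s)-w(s)|>1$ for all $w\in\Pi$ and all $s$ in its interval. The target chooses its trajectory with full knowledge of $\Pi$, so we define
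\begin{align*}
\rho_t(\lambda)&=\PP\big(\text{there is an undetected trajectory $g$ on $[0,t]$ with $g(0)=0$}\big),\\
\ldet(S)&=\inf\{\lambda>0\colon \rho_t(\lambda)\to0\text{ as }t\to\infty\}.
\end{align*}
Let $\lc$ be the critical intensity above which the \emph{vacant set} $\RR^d\setminus\bigcup_{x\in\eta_0}B(x,1)$ has no unbounded component.

Stauffer~\cite[Theorem~1.1]{St} proved that $\lc\le\ldet(\infty)<\infty$, and Sidoravicius and Stauffer~\cite{SS} showed that $\ldet(S)>0$ for every $S>0$. Stauffer also proved that, when $\lambda$ is large enough, $\rho_t(\lambda)$ is at most $e^{-ct}$ for $d\ge3$ and at most $\exp(-ct/\log^Ct)$ for $d=2$. He conjectured~\cite[Conjecture~1]{St} that, for $S=\infty$ and every $d\ge2$,
\begin{enumerate}[(a)]
\item these bounds hold for all $\lambda>\ldet(\infty)$, and
\item $\ldet(\infty)>\lc$.
\end{enumerate}
Part (a) excludes an intermediate phase in which detection is certain but slow. Part (b) says that the target can escape forever even though, at each instant, it is enclosed in a bounded vacant component.

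We prove (a) in every dimension and for every speed, with the exact rate in the plane, and we prove (b) in the plane.

\begin{theorem}\label{thm:main}
Let $S\in(0,\infty]$ and $\lambda>\ldet(S)$. If $d\ge3$, there are $c,C>0$ such that $e^{-Ct}\le\rho_t(\lambda)\le e^{-ct}$ for all large $t$. If $d=2$, then
\[
\lim_{t\to\infty}\frac{\log t}{t}\log\rho_t(\lambda)=-2\pi\Big(\sqrt\lambda-\sqrt{\ldet(S)}\Big)^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:strict}
If $d=2$, then $\ldet(\infty)>\lc$.
\end{theorem}

\begin{remark}
The two theorems settle the conjecture for $d=2$. We do not prove (b) for $d\ge3$, since our argument relies on planar crossings. The main setting of~\cite{SS} is that of random walks on $\ZZ^d$ and a target of finite speed. Theorem~\ref{thm:main} holds there too, as we explain in Section~\ref{sec:lattice}.
\end{remark}

\medskip
\noindent{\bf Related work.}
A target that stays at the origin is undetected up to time $t$ with probability $\exp(-\lambda\EE\vol W_t)$, where $W_t$ is the Wiener sausage~\cite{KKP}. The expected volume is of order $t$ for $d\ge3$ and is asymptotic to $2\pi t/\log t$ for $d=2$. No trajectory chosen independently of the particles does better~\cite{PS}. Thus, above $\ldet(S)$, knowing the future changes only the constant in the exponent. Escape from the exclusion process is studied in~\cite{BT}, and escape without knowledge of the future in~\cite{MP}. Like~\cite{St,SS}, these works treat extreme values of the parameters.

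Sharpness for the static vacant set is due to Duminil-Copin, Raoufi and Tassion~\cite{DRT}. We use their result, and we follow their general plan of bounding a variance by a small multiple of an influence. Sharpness for models built from long trajectories was obtained in~\cite{DGRST,CKR} by sprinkling and interpolation between finite-range approximations. We also sprinkle, but use no such approximation. To pass from fast decay to the precise rate we use the local mixing of~\cite{SinS,PSSS}, a doubling recursion as in~\cite{PT}, and tilting and coarse-graining arguments modelled on~\cite{LiSz,GRS}, where constants of the same type appear.

An analogue of Theorem~\ref{thm:strict}, for the contact process on independently updated edges, was proved by Deshayes and Marchand~\cite{DM}. Gracar~\cite{Gr} showed that an infection carried by the Brownian particles can survive when the occupied set does not percolate. Our proof uses quantitative noise sensitivity~\cite{SchS,LPY}. The idea of comparing a conservative noise with independent resampling goes back to~\cite{BGS}.

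\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d$, on $S$, and on a compact interval containing the intensities under consideration. Let $\cF_s$ be the $\sigma$-algebra generated by the particles up to time $s$, and let $p_s$ be the Brownian transition density. We use Mecke's formula and the Poincar\'e and Harris--FKG inequalities for Poisson processes, all of which can be found in~\cite{LP}.

Define $\theta_t(\lambda)$ like $\rho_t(\lambda)$, but allow the trajectory to start anywhere in $B(0,1)$. Put $t_*=1+2/S$. With probability at least $c$, no point of $B(0,1)$ is detected during $[0,t_*]$. Hence Harris--FKG and stationarity give
\begin{equation}\label{eq:theta}
c\,\theta_t(\lambda)\le\rho_{t+t_*}(\lambda)\le\rho_t(\lambda)\le\theta_t(\lambda).
\end{equation}
Set $\lambda_*=0$ if $S<\infty$ and $\lambda_*=\lc$ if $S=\infty$, so that $\lambda_*\le\ldet(S)$. The main step is the following proposition, which is proved in Section~\ref{sec:prop}.

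\begin{proposition}\label{pro:main}
Let $A=300d^2$ and let $\mathcal I\subset(\lambda_*,\infty)$ be a compact interval. There exist $C_0,\eps_0>0$ such that the following holds for all $\lambda\in\mathcal I$ and $\eps\in(0,\eps_0]$. If $m\ge\eps^{-A}$ and $\rho_m(\lambda)\le\eps^A$, then
\[
\rho_{n+2m}(\lambda+C_0\eps)\le\tfrac12\rho_n(\lambda)\qquad\text{for all }n\ge m .
\]
\end{proposition}

We need two more ingredients. For $r,T\ge1$, let $J(r,T)$ be the event that some undetected trajectory, defined on a subinterval of $[0,T]$, visits $B(0,r)$ and afterwards leaves $B(0,2rT)$.

\begin{lemma}\label{lem:speed}
If $\lambda>\lambda_*$, then $\PP(J(r,T))\le C(rT)^Ce^{-cr}$.
\end{lemma}
\begin{proof}
If $S<\infty$, the event is empty for $r>S$. Let $S=\infty$. By~\cite{DRT}, at any intensity above $\lc$ the origin is joined to distance $r$ in the vacant set with probability at most $Ce^{-cr}$. By Harris--FKG the same holds with a unit cube in place of the origin.

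Choose $\kappa,\tau\in(0,1)$ with $\lambda P_0(\sup_{s\le\tau}|w(s)|\le\kappa)(1-\kappa)^d>\lc$. On $J(r,T)$ the trajectory moves a distance at least $r\tau/2$ inside $B(0,2rT)$ during one of the intervals $[k\tau,(k+1)\tau]$. During that interval it avoids $B(w(k\tau),1-\kappa)$ for every particle $w$ that stays within distance $\kappa$ of $w(k\tau)$. After rescaling, these balls form a Boolean model of intensity above $\lc$. A union bound over $k$ and over unit cubes concludes the proof.
\end{proof}

The next lemma is a version of the local mixing of~\cite{SinS,PSSS}. Let $\lambda_*<\lambda_0<\lambda_1$ and $\eps=\lambda_1-\lambda_0$, and tessellate $\RR^d$ into cubes of side $\ell$, called \emph{cells}. Given $t$, call $(x,u)$ \emph{dense} if every cell meeting $B(x,2t^4)$ contains at least $\lambda_1\ell^d$ particles at time $u$.

\begin{lemma}\label{lem:mix}
Let $t$ be large, $\eps\ge1/t$, $s\le t$ and $1\le\ell\le c\eps\sqrt s$. If $(x,u)$ is dense, then, given $\cF_u$, the probability that there is an undetected trajectory on $[u+s,u+s+t]$ starting in $B(x,1)$ is at most
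\[
\theta_t(\lambda_0)+t^Ce^{-c\eps^2\ell^d}+Ce^{-ct^2}.
\]
\end{lemma}
\begin{proof}
Take $(x,u)=(0,0)$. Let $\Psi$ be an independent Poisson point process of intensity $\lambda_0+\eps/2$ on the cells meeting $B(0,2t^4)$. Except with probability $t^Ce^{-c\eps^2\ell^d}$, its points can be paired with distinct particles in the same cells. Put $\underline p(z)=\inf_{\|z'\|_\infty\le\ell}p_s(z+z')$. Since $p_s$ is a product of symmetric unimodal densities, $\int\underline p\ge1-C\ell/\sqrt s$.

Displace each point of $\Psi$ according to the sub-probability density $\underline p$, and delete it with the remaining probability. We can couple the motions so that each retained point is at the position of its partner at time $s$. The retained points form a Poisson point process of intensity at least $\lambda_0$ in $B(0,t^4)$.

It remains to bound the probability of evading, for time $t$, a system of intensity $\lambda_0$ started only from $B(0,t^4)$. Add independent particles outside this ball. Except with probability $Ce^{-ct^2}$, none of them enters $B(0,2t^3+2)$ by time $t$ and $J(t^2,t)$ fails for the enlarged system. In that case the trajectory evades the enlarged system too.
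\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Write $\ldet=\ldet(S)$ and fix $\lambda>\ldet$.

\medskip\noindent\emph{Step 1: stretched exponential decay.}
Take $\lambda_0\in(\ldet,\lambda)$, $\mathcal I=[\lambda_0,\lambda]$ and a small $\eps$. Choose $m_0\ge\eps^{-A}$ with $\rho_{m_0}(\lambda_0)\le\eps^A$, and set
\[
\eps_k=\eps^{2^k},\qquad j_k=\lceil\eps_k^{-1/2}\rceil,\qquad m_{k+1}=\eps_k^{-A}m_k,\qquad\lambda_{k+1}=\lambda_k+C_0j_k\eps_k .
\]
For $\eps$ small, $\lambda_k\le\lambda$ for all $k$. Also $\eps_k^{-A}\le m_k\le m_0\eps_k^{-A}$. If $\rho_{m_k}(\lambda_k)\le\eps_k^A$, then $j_k$ applications of Proposition~\ref{pro:main} give
\[
\rho_{m_{k+1}}(\lambda_{k+1})\le\rho_{(2j_k+1)m_k}(\lambda_{k+1})\le2^{-j_k}\le\eps_{k+1}^A .
\]
So this holds for all $k$. Since $m_{k+2}\le m_0\eps_k^{-4A}$, we obtain $\rho_t(\lambda)\le2^{-(t/m_0)^{1/(8A)}}$ for all $t\ge m_1$. By~\eqref{eq:theta}, $\theta_t$ decays faster than any power at every intensity above $\ldet$.

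\medskip\noindent\emph{Step 2: doubling.}
Let $t$ be large, $s=t^{0.99}$, $\eps=t^{-0.01}$ and $\ell=t^{0.48}$, and work at an intensity $\lambda'$ in a compact subset of $(\ldet,\infty)$. Unless $J(t^2,2t)$ occurs, an undetected trajectory started in $B(0,1)$ lies at time $t+s$ in one of $Ct^{3d}$ fixed unit balls $B(x,1)$. With $\lambda_1=\lambda'-\eps$, each $(x,t)$ is dense except with probability $t^Ce^{-c\eps^2\ell^d}$. Survival during $[0,t]$ is $\cF_t$-measurable, so Lemma~\ref{lem:mix} gives
\begin{equation}\label{eq:double}
\theta_{2t+s}(\lambda')\le t^{C_1}\theta_t(\lambda'-2\eps)^2+\exp(-t^{b})
\end{equation}
for some constant $C_1$, where $b=0.93$ if $d=2$ and $b=1.4$ if $d\ge3$.

Start again from $\lambda_0\in(\ldet,\lambda)$ and a large $t_0$. Put $t_{k+1}=2t_k+t_k^{0.99}$ and $\lambda_{k+1}=\lambda_k+2t_k^{-0.01}$. Then $\lambda_k\le\lambda$ and $2^kt_0\le t_k\le C2^kt_0$. Let $\alpha=2^{0.9}$ if $d=2$ and $\alpha=2$ if $d\ge3$. We claim that $\theta_{t_k}(\lambda_k)\le t_k^{-C_1-1}\exp(-\alpha^k)$. For $k=0$ this is Step~1. If it holds for $k$, then each term on the right of~\eqref{eq:double} is at most half of the claimed bound for $k+1$. Hence, for all $\lambda>\ldet$ and large $t$,
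\begin{equation}\label{eq:fast}
\theta_t(\lambda)\le e^{-ct}\quad(d\ge3),\qquad\theta_t(\lambda)\le\exp(-ct^{0.9})\quad(d=2).
\end{equation}
For $d\ge3$ the lower bound is achieved by a target that stays put. From now on $d=2$, and we write $\kappa_t=2\pi t/\log t$.

\medskip\noindent\emph{Step 3: the planar upper bound.}
Fix $\ldet<\lambda_0<\lambda_1<\lambda$ and $\gamma\in(0,1)$. Put $L=\log^3t$, $\ell=L^{0.45}$, $n=\lfloor t/(2L)\rfloor$ and $u_j=2jL$. Except with probability $Ce^{-ct^2}$, every undetected trajectory $g$ from the origin stays in $B(0,2t^3)$ up to time $t$. For $0\le j<n$ choose $x_j\in\ZZ^2$ with $|g(u_j+L)-x_j|\le1$. There are at most $t^{Cn}=e^{o(\kappa_t)}$ possible sequences $(x_j)$, so we may fix one.

Apply Lemma~\ref{lem:mix} with both $s$ and $t$ equal to $L$. By~\eqref{eq:fast}, if $(x_j,u_j)$ is dense, then given $\cF_{u_j}$ the probability of surviving from $B(x_j,1)$ during $[u_j+L,u_{j+1}]$ is at most $\exp(-L^{0.8})$. So the probability that this happens for at least $\gamma n$ dense indices is at most $2^n\exp(-\gamma nL^{0.8})$, which is negligible because $nL^{0.8}\gg\kappa_t$.

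Otherwise there are a set $H$ of at least $(1-\gamma)n$ indices and cells $Q_j$, $j\in H$, such that $Q_j$ contains fewer than $\lambda_1\ell^2$ particles at time $u_j$. There are $e^{o(\kappa_t)}$ choices for $H$ and the cells, so we fix them too. Let $I_j(w)=\mathbf 1\{w(u_j)\in Q_j\}$, $N=\sum_{j\in H}I_j$ and $N_j=\sum_{i\in H,\,i>j}I_i$. For $a>0$ put $q=1-e^{-a}$ and $U=\int(1-e^{-aN})\,d\mu$. By telescoping,
\[
1-e^{-aN}=q\sum_{j\in H}I_je^{-aN_j},\qquad 1=e^{-aN_j}+q\sum_{i\in H,\,i>j}I_ie^{-aN_i}.
\]
Multiply the second identity by $I_j$, sum over $j\in H$ and integrate. Under $\mu$, given $w(u_i)$, the past is a Brownian motion independent of the future. Hence
\[
\ell^2|H|\le\frac Uq+GU,\qquad\text{where}\quad G=\frac{\ell^2\log t}{4\pi L}\ge\sum_{k=1}^n\ell^2p_{2kL}(0).
\]
Note that $G\to\infty$. Choose $q=v/G$ with $v=\sqrt{\lambda/\lambda_1}-1$, so that $a\sim v/G$. Then
\begin{align*}
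\PP\Big(\sum_{w\in\Pi}N(w)\le\lambda_1\ell^2|H|\Big)&\le e^{a\lambda_1\ell^2|H|-\lambda U}\\
&\le\exp\Big(-\frac{\ell^2|H|}{G}\Big(\frac{\lambda v}{1+v}-\lambda_1v+o(1)\Big)\Big).
\end{align*}
We have $\frac{\lambda v}{1+v}-\lambda_1v=(\sqrt\lambda-\sqrt{\lambda_1})^2$ and $\ell^2n/G\sim\kappa_t$. Letting $\gamma\downarrow0$ and $\lambda_1\downarrow\ldet$ proves the upper bound.

\medskip\noindent\emph{Step 4: the planar lower bound.}
We have $\lambda_*<\ldet$, by~\cite{SS} if $S<\infty$ and by Theorem~\ref{thm:strict} if $S=\infty$. The proof of Theorem~\ref{thm:strict} does not use Theorem~\ref{thm:main}. Fix $\lambda_*<\lambda_1<\lambda_0<\ldet$ and keep $L=\log^3t$.

At intensity $\lambda_0$, Lemma~\ref{lem:speed} shows that the target can survive for time $L$ inside $B(0,2L^3)$ with probability at least $c$. So for some $x$ it can do so and end in $B(x,1)$ with probability at least $L^{-C}$. By symmetry the same holds for going from $x$ to $B(0,1)$. Let $L'=2L+2t_*$, and let $E$ be the event that there is an undetected trajectory on $[0,L']$ from $0$ to $0$ inside $B(0,5L^3)$. By Harris--FKG, $E$ has probability at least $L^{-C}$ at intensity $\lambda_0$.

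We now thin the particles near the origin. Put $v=\sqrt{\lambda/\lambda_1}-1$, $D=B(0,L^4)$, $t'=t/\log t$, $t''=t+3t'$ and
\[
V=\frac{2\pi v\,\mathbf 1_D}{\vol(D)\log t},\qquad N(w)=\int_0^{t''}V(w(s))\,ds,\qquad Z=\sum_{w\in\Pi}N(w).
\]
For each fixed $k$, the $P_x$-mean of $\int_0^{s/k}V(w(r))\,dr$ tends to $v$, uniformly in $x\in D$ and $s\in[t',2t]$. By Kac's moment formula, the $k$-th moment of $\int_0^sV(w(r))\,dr$ therefore tends to $k!\,v^k$. So, with the same uniformity,
\begin{equation}\label{eq:kac}
u(s,x):=\int\exp\Big(-\int_0^sV(w(r))\,dr\Big)P_x(dw)\longrightarrow\frac1{1+v}.
\end{equation}
Let $\widetilde\PP$ be the law of a Poisson point process of intensity $\lambda e^{-N}\mu$. Then $d\PP/d\widetilde\PP=e^{Z-U}$, where now $U=\lambda\int(1-e^{-N})\,d\mu$. By~\eqref{eq:kac},
\begin{align*}
U&=\lambda\int_0^{t''}\!\!\int V(x)u(t''-s,x)\,dx\,ds\sim\frac{\lambda v}{1+v}\kappa_t,\\
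\widetilde\EE Z&=\lambda\int_0^{t''}\!\!\int V(x)u(s,x)u(t''-s,x)\,dx\,ds\sim\frac{\lambda v}{(1+v)^2}\kappa_t .
\end{align*}
Since $N^2e^{-N}\le2(1-e^{-N})$, the Chernoff bound gives
\[
\widetilde\PP\big(Z\le(1-\gamma)\widetilde\EE Z\big)\le\exp\big(-\gamma^2(\widetilde\EE Z)^2/(4U)\big)\le e^{-c\gamma^2\kappa_t}.
\]

Consider $\lceil t/L'\rceil$ consecutive intervals of length $L'$, starting at time $t'$. In each of them, by~\eqref{eq:kac}, the pieces of paths with both endpoints in $D$ have $\widetilde\PP$-intensity at most $(\lambda_1+o(1))\mu\le\lambda_0\mu$. The other pieces that come within distance $1$ of $B(0,5L^3)$ have total mass $o(1)$. So the time shift of $E$ to this interval has $\widetilde\PP$-probability at least $L^{-C}/2$. By Harris--FKG, the intersection $E'$ of these shifts satisfies $\widetilde\PP(E')\ge e^{-o(\kappa_t)}$. Therefore
\[
\rho_t(\lambda)\ge\PP(E')\ge\exp\big(-U+(1-\gamma)\widetilde\EE Z-o(\kappa_t)\big).
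\]
As $U-\widetilde\EE Z\sim(\sqrt\lambda-\sqrt{\lambda_1})^2\kappa_t$, it remains to let $\gamma\downarrow0$ and $\lambda_1\uparrow\ldet$.
\end{proof}

\section{Proof of Proposition~\ref{pro:main}}\label{sec:prop}

We first describe the argument informally. Let $F_n$ be the conditional probability of survival up to time $n+2m$, given the particles up to time $n$. It vanishes outside an event of probability $\rho_n$. So if its mean is comparable to $\rho_n$, its variance is too. We show that the variance is in fact much smaller. Follow one particle through time. Its contribution to the variance is at most its influence, multiplied by the conditional probability, given the present, that it is the particle that makes survival impossible.

This conditional probability should be small, because it is unlikely that the target can survive for time $m$ from near the particle. There are two obstacles. The particle may act in the remote future, and the present configuration may have a hole or a long vacant corridor near it. We overcome both by adding a sparse \emph{cloud} of particles that is never revealed. The remote future of any one particle can be hidden in the cloud. The cloud also bounds the total influence in every configuration, and a covariance inequality then shows that holes and corridors contribute little.

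\bigskip
Fix $\lambda,\eps,m,n$ as in the proposition, with $\eps$ small. A particle $w$ \emph{covers} the space-time set $\{(x,s)\colon|x-w(s)|\le1\}$. We write $w|_{[0,s]}$ for the particle $w$ removed after time $s$. We write $\omega+w$ for the configuration $\omega$ with $w$ added, and $D_wF(\omega)=F(\omega+w)-F(\omega)$.

Let $U$ be uniform on $[\eps,2\eps]$. Given $U$, the cloud $\Xi$ is a Poisson point process of intensity $U\mu$, independent of $\Pi$, whose particles cover balls of radius $1+\eps$. Call $\phi$ \emph{decreasing} if it is a $[0,1]$-valued function of the covered set that decreases under inclusion. For such $\phi$ put $\bar\phi(\omega)=\EE\,\phi(\omega+\Xi)$.

\begin{lemma}\label{lem:cloud}
Let $\phi$ be decreasing and let $\omega$ be any configuration.
\begin{enumerate}[\rm(i)]
\item $\int\big(\bar\phi(\omega)-\bar\phi(\omega+w)\big)\mu(dw)\le\phi(\omega)/\eps$.
\item Let $w$ be given on $[0,s]$ and continued as a Brownian motion. For every integer $t\ge1$,
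\[
\EE\big[\bar\phi(\omega+w|_{[0,s+t]})-\bar\phi(\omega+w)\big]\le C\eps^{-d}t^{-1/3}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The integral only increases if $w$ is given radius $1+\eps$. Let $(\Xi_u)_{u\geq0}$ be the usual increasing coupling of clouds of intensity $u\mu$. By Mecke's formula, $\eps$ times the integral is then the expected sum of the downward jumps of $u\mapsto\phi(\omega+\Xi_u)$ at the arrival times in $[\eps,2\eps]$. This sum is at most $\phi(\omega)$.

(ii) For $1\le j\le t$, let $v^j$ be a cloud particle whose position at time $s+j$ is uniform in $B(w(s+j),\eps)$. Give it an independent Brownian past, and the same increments as $w$ after time $s+j$. From that time on it covers everything that $w$ covers, so
\[
\EE\,\bar\phi(\omega+w)\ge\EE\,\bar\phi(\omega+w|_{[0,s+j]}+v^j).
\]
On the right we may make the future increments of $v^j$ independent of $w$. Replacing $w|_{[0,s+j]}$ by $w|_{[0,s+t]}$ then decreases the expectation. Averaging over $j$ gives $\EE\,\bar\phi(\omega+w)\ge\EE\,\bar\phi(\omega+w|_{[0,s+t]}+v)$, where, given $w$, the cloud particle $v$ has law $q\,d\mu$ with
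\[
q(v)=\frac1{t\vol B(0,\eps)}\sum_{j=1}^t\mathbf 1\{|v(s+j)-w(s+j)|\le\eps\}.
\]
Expanding the square,
\[
\int q^2\,d\mu\le\frac1{t\vol B(0,\eps)}+\frac2t\sum_{k=1}^tp_k(0)\le C\eps^{-d}t^{-2/3}.
\]
By Mecke's formula, given $w$ and $U$, the law of $\Xi+v$ has density $U^{-1}\sum_{v'\in\Xi}q(v')$ with respect to the law of $\Xi$. This density has variance $U^{-1}\int q^2\,d\mu$. Hence adding $v$ changes the expectation of $\phi$ by at most $C\eps^{-(d+1)/2}t^{-1/3}$.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $F$ and $G$ be bounded functions of $\Pi$ with $-\kappa\le D_vG\le0$ for all $v$. Then, with $x_-=\max(-x,0)$,
\[
\Cov(F,G)\le\kappa\lambda\int\EE\,(D_vF)_-\,\mu(dv).
\]
\end{lemma}
\begin{proof}
Order paths by the distance of their starting point from the origin, and let $\Pi_v$ consist of the particles that precede $v$. The covariance identity~\cite[Theorem~1.5]{LP} states that
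\[
\Cov(F,G)=\lambda\int\EE\big[\EE[D_vF\mid\Pi_v]\,\EE[D_vG\mid\Pi_v]\big]\mu(dv).
\]
The product of the two conditional expectations is at most $\kappa\,\EE[(D_vF)_-\mid\Pi_v]$.
\end{proof}

Let $f$ be the indicator that there is an undetected trajectory on $[0,n+2m]$ starting at the origin, and let $F_s=\EE[\bar f(\Pi)\mid\cF_s]$. We study $F_n$ through an extra, \emph{tagged} particle $w$. Let $\hE$ denote integration with respect to $\PP(d\Pi)\,\lambda\mu(dw)$. By Lemma~\ref{lem:cloud}(i), the total influence satisfies
\begin{equation}\label{eq:I}
I:=\hE\big[\bar f(\Pi)-\bar f(\Pi+w)\big]\le\lambda\rho_n(\lambda)/\eps .
\end{equation}

We cut $w$ into pieces of bounded duration and size. Put $\tau_0=0$, and let $\tau_k$ be the first time after $\tau_{k-1}$ at which either one unit of time has elapsed or $w$ is at distance $1$ from $w(\tau_{k-1})$. Let $w_k=w|_{[0,\tau_k]}$, and let $w_{-1}$ be the absent particle. Put
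\[
X_k=\bar f(\Pi+w_{k-1})-\bar f(\Pi+w_k)\ge0,\qquad\text{so that}\quad\sum_{k\ge0}\hE X_k=I .
\]
Let $\EE_k$ denote the average over the increments after time $\tau_k$, both of $w$ and of the particles of $\Pi$. With $t_1=\lceil\eps^{-3d-6}\rceil$ and $\ell=t_1^2$, define
\[
Y_k=\EE_k\sum_{j\ge k}X_j,\qquad h_k=\EE_k\sum_{j>k}X_j,\qquad\beta_k=\EE_k\sum_{j=k}^{k+\ell}X_j .
\]
These all lie in $[0,1]$. By Chebyshev's inequality, $\tau_{k+\ell}-\tau_k<t_1$ has probability at most $C/\ell$. So Lemma~\ref{lem:cloud}(ii), with $s=\tau_k$ and $t=t_1$, gives
\begin{equation}\label{eq:far}
Y_k-\beta_k=\EE_k\big[\bar f(\Pi+w_{k+\ell})-\bar f(\Pi+w)\big]\le C\eps^2 .
\end{equation}

\begin{lemma}\label{lem:var}
$\Var F_n\le C\eps^2I+2\sum_{k\ge0}\hE[\beta_k^2;\,\tau_k\le n+1]$.
\end{lemma}
\begin{proof}
The Poincar\'e inequality gives $\Var F_0\le\hE Y_0^2$. Enumerate the particles as $w^1,w^2,\dots$ according to their initial distance from the origin. By martingale representation, $F_s=F_0+\sum_i\int_0^s\varphi^i_r\cdot dw^i(r)$, so
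\[
\Var F_n=\Var F_0+\sum_i\EE\int_0^n|\varphi^i_r|^2\,dr .
\]
Fix $i$ and $k\ge1$, and regard $w^i$ as the tagged particle and the others as the environment. Let $H$ be the value of $\bar f$ when $w^i$ is replaced by $w^i_{k-1}$. Since $H$ does not involve the increments of $w^i$ after $\tau_{k-1}$, the martingale $\EE[H-\bar f(\Pi)\mid\cF_r]$ has integrand $-\varphi^i_r$ with respect to $w^i$ after that time. This martingale equals $h_{k-1}$ at time $\tau_{k-1}$ and $Y_k$ at time $\tau_k$. Hence
\[
\EE\Big[\int_{\tau_{k-1}}^{\tau_k}|\varphi^i_r|^2\,dr;\,\tau_{k-1}<n\Big]\le\EE\big[Y_k^2-h_{k-1}^2;\,\tau_{k-1}<n\big].
\]
Sum over $i$ using Mecke's formula, and then over $k\le k_0$. With $K=k_0\wedge\min\{k\colon\tau_k\ge n\}$, we find that $\Var F_n$ is at most the supremum over $k_0$ of
\[
\hE\Big[\sum_{k<K}(Y_k^2-h_k^2)+Y_K^2\Big].
\]
Put $a_k=Y_k-h_k=\EE_kX_k$, and note that $a_k\le\beta_k$. By~\eqref{eq:far},
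\[
Y_k^2-h_k^2\le2a_kY_k\le2\beta_k^2+C\eps^2a_k\qquad\text{and}\qquad Y_K^2\le\beta_K^2+C\eps^2Y_K .
\]
Finally, $\hE[\sum_{k<K}a_k+Y_K]=I$, and $\tau_k\le n+1$ for all $k\le K$.
\end{proof}

The next lemma is where the hypothesis on $\rho_m$ is used.

\begin{lemma}\label{lem:beta}
For every $k\ge0$, $\hE[\beta_k^2;\,\tau_k\le n+1]\le C\eps^2\ell^{-1}\,\hE\beta_k$.
\end{lemma}
\begin{proof}
Fix $w_k$ with $s=\tau_k\le n+1$, put $x=w(s)$, and view $\beta=\beta_k$ as a function of $\Pi$. It is the difference of the two decreasing functions $\EE_k\bar f(\Pi+w_{k-1})$ and $\EE_k\bar f(\Pi+w_{k+\ell})$. Adding a particle lowers $\beta$ by at most the amount by which it lowers the first of these. So Lemma~\ref{lem:cloud}(i) gives, for every $\Pi$,
\begin{equation}\label{eq:reg}
\int(D_v\beta)_-\,\mu(dv)\le1/\eps .
\end{equation}

Next we bound $\beta$ by a function that has small mean and is insensitive to single particles. Let $T=\lceil\eps^{-90d}\rceil$, so that $\ell+2\le T$ and $2T+1\le m$. Let $J$ be the event $J(T^2,3T)$ for the particles of $\Pi$, translated in space by $x$ and in time by $\max(s-1,0)$. Let $E$ be the event that some trajectory on $[s+2T,s+2T+m]$, starting in $B(x,6T^3)$, is undetected by $\Pi+\Xi$.

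Suppose that $f(\Pi+\Xi+w_{k-1})=1$ and $f(\Pi+\Xi+w_{k+\ell})=0$. Then a trajectory on $[0,n+2m]$ that is undetected by $\Pi+\Xi$ is detected by $w$ between times $\tau_{k-1}$ and $\tau_{k+\ell}$. It thus visits $B(x,\ell+2)$ during $[s-1,s+\ell]$, and so $J$ or $E$ occurs. Let $\Delta$ be the least number of particles whose deletion from $\Pi$ makes $J$ occur. We have shown that
\[
\beta\le G:=G_1+G_2,\qquad G_1=\PP(E\mid\cF_s),\qquad G_2=\EE\big[\max(1-\Delta/T,0)\mid\cF_s\big].
\]

The event $E$ is not affected by a particle removed after time $s+T$. So Lemma~\ref{lem:cloud}(ii) gives $-C\eps^{-d}T^{-1/3}\le D_vG_1\le0$. Also $0\le D_v\Delta\le1$, so $-1/T\le D_vG_2\le0$. Hence
\[
-C\eps^{29d}\le D_vG\le0 .
\]
By~\eqref{eq:theta}, $\EE G_1\le CT^{3d}\rho_m(\lambda)\le C\eps^{30d^2}$. To bound $\EE G_2$, choose $p>0$ with $(1-p)\min\mathcal I>\lambda_*$, and delete each particle independently with probability $p$. If $\Delta<T$, then $J$ occurs after the deletion with probability at least $p^T$. By Lemma~\ref{lem:speed} at intensity $(1-p)\lambda$, we get $\EE G_2\le p^{-T}CT^Ce^{-cT^2}\le C/T$. Thus $\EE G\le C\eps^{29d}$.

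Since $(D_v\beta^2)_-\le2\beta(D_v\beta)_-$, Lemma~\ref{lem:cov} and~\eqref{eq:reg} yield
\[
\EE\beta^3\le\EE[\beta^2G]\le\EE\beta^2\,\EE G+C\eps^{29d-1}\EE\beta\le C\eps^{29d-1}\EE\beta .
\]
By Cauchy--Schwarz, $\EE\beta^2\le C\eps^{(29d-1)/2}\EE\beta$. As $(29d-1)/2\ge6d+14$, this is at most $C\eps^2\ell^{-1}\EE\beta$. Integrating over $w_k$ proves the lemma.
\end{proof}

We can now finish the proof. Write $\rho_n=\rho_n(\lambda)$. Since $\sum_k\hE\beta_k\le(\ell+1)I$, Lemmas~\ref{lem:var} and~\ref{lem:beta} and~\eqref{eq:I} give $\Var F_n\le C\eps^2I\le C\eps\rho_n$. Also $\PP(F_n>0)\le\rho_n\le\eps^A$. Hence
\[
(\EE F_n)^2\le\PP(F_n>0)\,\EE F_n^2\le\rho_n(\rho_n^2+C\eps\rho_n)\le\rho_n^2/4 .
\]
On the other hand, $\EE F_n$ is at least the probability of survival up to time $n+2m$ when the intensity is $\lambda+2\eps$ and all radii are $1+\eps$. Divide space by $1+\eps$ and time by $(1+\eps)^2$. The radius becomes $1$ and the intensity becomes $(\lambda+2\eps)(1+\eps)^d\le\lambda+C_0\eps$. The allowed speed increases and the time horizon decreases. Therefore $\rho_{n+2m}(\lambda+C_0\eps)\le\EE F_n\le\rho_n/2$, which proves Proposition~\ref{pro:main}.\qed

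\section{Proof of Theorem~\ref{thm:strict}}

In this section and the next, $d=2$, $S=\infty$, and $L$ is a large integer. We use the following facts about the critical planar Boolean model~\cite{ATT}. At intensity $\lc$, a $5L\times L$ rectangle has a vacant crossing in the long direction with probability at least $c$. Moreover, there is $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:arm}
\PP\big(\text{a vacant path joins $B(0,r)$ to $\partial B(0,r')$}\big)\le C(r/r')^\alpha,\qquad1\le r\le r'.
\end{equation}

Put $b=\alpha/24$. For $k\ge0$ define the \emph{window} $W_k=[k,k+L^{-b}]$. Its \emph{test times} are $k+jL^{-2b}$ for $0\le j<M:=\lfloor L^b\rfloor$. When a rectangle has a long vacant crossing at a test time, we select one such path by a fixed measurable rule, depending only on the vacant set in the rectangle, and call it \emph{the crossing} at that time.

Let $R,R'$ be perpendicular rectangles of width $L$ and length $3L$ or $5L$, whose intersection is a square of side $L$. Say that $R$ \emph{feeds} $R'$ in $W_k$ if the following two conditions hold.
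\begin{itemize}
\item $R$ has a crossing at some test time of $W_k$.
\item For every test time $s\in W_k$ at which $R$ has a crossing $\Gamma$, there is a test time $s'\in W_{k+1}$ at which $R'$ has a crossing $\Gamma'$, and an undetected trajectory on $[s,s']$ that goes from $\Gamma$ to $\Gamma'$ and stays within distance $L$ of $R\cup R'$.
\end{itemize}
The undetected region is open in space-time. So a move along a vacant path at a fixed time can be carried out in a short time interval, and we use such moves freely.

\begin{proposition}\label{pro:feed}
At intensity $\lc$, the probability that $R$ feeds $R'$ in $W_k$ tends to $1$ as $L\to\infty$.
\end{proposition}

As in~\cite{SS}, we let the target move away ballistically, so that a particle rarely meets it twice.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:strict}}]
Consider the sites $z=(i,j)\in\ZZ^2$ with $i\ge0$ and $i+j$ even, with oriented edges from $(i,j)$ to $(i+1,j\pm1)$. Let $Q_{i,j}=2L(i,j)+[0,L]^2$. Let $H_z$ be the convex hull of $Q_{i,j}\cup Q_{i+1,j}$, and let $V_z$ be the convex hull of $Q_{i+1,j-1}\cup Q_{i+1,j+1}$. Call $z$ \emph{good} if $H_z$ feeds $V_z$ in $W_{2i}$, and $V_z$ feeds both $H_{(i+1,j\pm1)}$ in $W_{2i+1}$. An infinite oriented path of good sites yields a trajectory that is never detected.

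Whether $z$ is good is determined by the particles that visit the space-time region $D_z=B(2Lz,10L)\times[2i,2i+3]$. These have $\mu$-measure at most $CL^2$, so the probability of being good is continuous in $\lambda$. By Proposition~\ref{pro:feed}, for any $\delta>0$ and any large $L$ there is $\lambda\in(\lc,\lc+1)$ at which each site is bad with probability at most $\delta$.

If $|z-z'|>20$, going from $D_z$ to $D_{z'}$ requires a displacement of at least $L|z-z'|$ in time at most $3|z-z'|$. So from any point of $D_z$, a Brownian motion visits some such $D_{z'}$ with probability at most $e^{-L}$. Let $\mathcal Z$ be a finite set of sites at mutual distances greater than $20$, and let $N(w)$ be the number of regions $D_z$, $z\in\mathcal Z$, visited by $w$. By the strong Markov property,
\[
\mu(N\ge k)\le CL^2|\mathcal Z|e^{-L(k-1)} .
\]
Call $w$ \emph{shared} if $N(w)\ge2$. The sum of $N(w)$ over shared particles has exponential moment at most $e^{|\mathcal Z|}$ at parameter $L/3$. So shared particles visit at least half of the regions with probability at most $e^{(1-L/6)|\mathcal Z|}$. If the shared particles are deleted, the sites of $\mathcal Z$ become independent, and each is bad with probability at most $\delta+CL^2e^{-L}\le2\delta$. Hence
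\[
\PP(\text{all sites of $\mathcal Z$ are bad})\le2^{|\mathcal Z|}(2\delta)^{|\mathcal Z|/2}+e^{(1-L/6)|\mathcal Z|}.
\]
Every finite set of sites contains such a $\mathcal Z$ making up a fixed fraction of it. Thus, for $\delta$ small and $L$ large, the contour argument for oriented percolation~\cite{Du} gives an infinite oriented path of good sites from $(0,0)$ with positive probability. The resulting trajectory is in a fixed bounded set at time $1$, so $\inf_t\theta_t(\lambda)>0$. By~\eqref{eq:theta}, $\ldet(\infty)\ge\lambda>\lc$.
\end{proof}

\section{Proof of Proposition~\ref{pro:feed}}

The idea is as follows. Critical crossings decorrelate in polynomially short time. So $R'$ has many crossings during $W_{k+1}$, and they meet a given crossing of $R$ at polynomially many distant places. Given the motion during the windows, the particles are independent Brownian bridges in the gap between them. At each meeting place these bridges let the target pass from one crossing to the other with probability at least a very small negative power of $L$, so one of the attempts succeeds.

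\bigskip
Throughout, $\lambda=\lc$. Let $f$ be the indicator that $R$ or $R'$ has a long vacant crossing, or the indicator that a vacant path joins $B(z,r)$ to $\partial B(z,L/4)$, where $r\le L/8$.

\begin{lemma}\label{lem:noise}
For large $L$ and $L^{-2b}\le t\le1$, we have $\Cov(f(\eta_0),f(\eta_t))\le L^{-2b}$.
\end{lemma}
\begin{proof}
We use the Schramm--Steif inequality~\cite{SchS} in its Poisson form~\cite{LPY}. It states that if an indicator $f$ is determined by a randomized algorithm that successively reveals the points in unit squares, and each square is revealed with probability at most $\delta$, then the $k$-th term of the chaos expansion of $f$ has second moment at most $k\delta$.

To determine our $f$, explore the vacant components that meet a random curve. This curve is a transversal segment of the rectangle at a uniform integer position, or a circle around $z$ of uniform integer radius in $[L/8,L/4]$. By~\eqref{eq:arm}, we may take $\delta=CL^{-\alpha}$.

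Put $\eps=L^{-\alpha/3}$, and write $\eta=\eta_0$ as a sum $\eta^1+\eta^2+\xi$ of independent Poisson point processes of intensities $\lambda/2$, $\lambda/2-\eps$ and $\eps$. Then
\begin{equation}\label{eq:ss}
\Var\EE[f\mid\eta^1,\eta^2]\le\sum_{k\ge1}k\delta(1-\eps/\lambda)^k\le CL^{-\alpha/3}.
\end{equation}
Let $g(\eta)=\EE[f(\eta_t)\mid\eta_0=\eta]$. Gaussian integration by parts and Bessel's inequality give $\sum_{x\in\eta}|\nabla_xg|^2\le1/t$. By Mecke's formula,
\begin{equation}\label{eq:grad}
\lambda\int\EE|\nabla_xg(\eta+x)|^2\,dx\le1/t .
\end{equation}

Let $\Lambda$ be a square of side $10L$ such that $f$ depends only on the points in $\Lambda$. Call a unit square of the grid \emph{hidden} if its $1$-neighbourhood is covered by the discs of $\eta^1$, and let $H$ be the union of the hidden squares. Except with probability $1/L$, we can assign to each $x\in\Lambda$ a hidden square $Q(x)$ within distance $\log L$, as a function of $\eta^1$. Let $\cH$ be generated by $\eta^1$ and the points of $\eta^2$ outside $H$. Let $\cH'$ be generated by $\cH$ and the points of $\xi$ in $\Lambda$. Then $f$ is $\cH'$-measurable. So, with $\bar g=\EE[g\mid\cH']$,
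\begin{equation}\label{eq:split}
\Cov(f,g)\le\big(\Var\EE[f\mid\cH]\big)^{1/2}+\big(\EE\Var(\bar g\mid\cH)\big)^{1/2}.
\end{equation}
The first term is controlled by~\eqref{eq:ss}. For the second, the Poincar\'e inequality for $\xi$ gives
\[
\Var(\bar g\mid\cH)\le\eps\int_\Lambda\EE\big[\EE[D_xg\mid\cH']^2\mid\cH\big]\,dx .
\]
On the event that the squares $Q(x)$ exist, write
\[
D_xg=\Big(g(\eta+x)-\int_{Q(x)}g(\eta+y)\,dy\Big)+\int_{Q(x)}D_yg\,dy .
\]
By~\eqref{eq:grad} and the Poincar\'e inequality for functions on squares of side $C\log L$, the square of the first summand has expected integral at most $(\log L)^C/t$. For the second summand, note that $y\mapsto\EE[D_yg\mid\cH']$, $y\in H$, is the first chaos coefficient of $g$ with respect to the points of $\eta^2$ in $H$, given $\cH'$. Hence $(\lambda/2-\eps)\int_H\EE[D_yg\mid\cH']^2dy\le1$. Each hidden square is assigned to a set of area at most $C\log^2L$. Altogether,
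\[
\EE\Var(\bar g\mid\cH)\le\eps(\log L)^C/t+1/L\le L^{-\alpha/4}(\log L)^C .
\]
Since $2b=\alpha/12$, the lemma follows from~\eqref{eq:split}.
\end{proof}

Put $\gamma=b/10$ and $r=L^{1-\gamma}$.

\begin{lemma}\label{lem:many}
With probability tending to $1$, $R$ has a crossing at some test time of $W_k$, and every path $\Gamma$ that crosses $R$ in the long direction contains at least $cL^{\alpha\gamma}$ points, at mutual distances at least $r$, each of which lies on the crossing of $R'$ at some test time of $W_{k+1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:noise}, the average of $f$ over the test times of a window has variance at most $CL^{-b}$. So, with probability tending to $1$, each rectangle has a crossing at $cM$ or more test times of its window.

Cover $R'$ by $CL^{2\gamma}$ discs $B(z,r)$. By~\eqref{eq:arm} and Chebyshev's inequality, except with probability $CL^{4\gamma-b}$, each disc $B(z,2r)$ is joined to $\partial B(z,L/4)$ by a vacant path at no more than $CML^{-\alpha\gamma}$ test times of $W_{k+1}$.

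By planarity, every crossing of $R'$ meets $\Gamma$. Choose one meeting point for each. Counted with multiplicity, there are at least $cM$ points, and any disc of radius $r$ centred at one of them contains at most $CML^{-\alpha\gamma}$. A greedy selection concludes the proof.
\end{proof}

The next two lemmas prepare the passage at a meeting point.

\begin{lemma}\label{lem:clear}
Let $\Gamma$ be a vacant path of diameter at least $1$ in $B(z,1)$, and suppose that $B(z,4)$ contains at most $\log L$ particles. Put $\kappa=\log^{-5}L$. For large $L$, some point at distance at least $1+\kappa$ from all particles is joined to $\Gamma$ by a vacant segment of length at most $\kappa$.
\end{lemma}
\begin{proof}
Suppose not. From any point of $\Gamma$, move radially away from the nearest particle $p$. Within distance $\kappa$ we must reach a point $y$ with $1<|y-p|=|y-p'|<1+\kappa$ for another particle $p'$. Both $p$ and $p'$ lie in $B(z,4)$. For given $p,p'$, such points $y$ form at most two segments of length at most $2\sqrt\kappa$. So the connected set $\Gamma$ is covered by at most $\log^2L$ sets of diameter at most $4\sqrt\kappa$, which is impossible.
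\end{proof}

For $a,a'\notin B(0,1)$, let $q(a,a')$ be the probability that a planar Brownian bridge from $a$ to $a'$, of a given duration $\sigma\in[1/2,1]$, avoids $B(0,1)$. Let $h$ be the distance from the origin to the segment $[a,a']$, and put $D=|a-a'|$ and $\delta(a)=\min(|a|-1,1)$.

\begin{lemma}\label{lem:bridge}
We have $q(a,a')\ge\delta(a)\delta(a')e^{-\psi(a,a')}$, where $\psi=C(1+D)$ if $h<2$, and $\psi=Ce^{-2(h-1)^2}$ if $h\ge2$.
\end{lemma}
\begin{proof}
A bridge of duration at most $1$, whose endpoints are on the same side of a line at distances $h_1$ and $h_2$ from it, misses the line with probability at least $1-e^{-2h_1h_2}$. Applied to a tangent of $B(0,1)$, this settles the case $h\ge2$.

Let $h<2$. Put $n_0=a/|a|$ and $n_2=a'/|a'|$, and choose a unit vector $n_1$ at angle at most $\pi/2$ from both. There are times $0<s_1<s_2<\sigma$, cutting $[0,\sigma]$ into intervals of length at least $c/(1+D)$, at which the mean of the bridge is within distance $C$ of the origin. The Gaussian density shows that, with probability at least $e^{-C(1+D)}$, the bridge is in $B(3n_0+3n_1,1)$ at time $s_1$ and in $B(3n_1+3n_2,1)$ at time $s_2$. Given such positions, its three pieces stay in the half-planes $\{y\colon y\cdot n_i>1\}$, $i=0,1,2$, with probabilities at least $c\delta(a)$, $c$ and $c\delta(a')$.
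\end{proof}

We now prove the proposition. Let $u$ be the right endpoint of $W_k$ and let $u'=k+1$. Put $\gamma'=\alpha\gamma/4$ and fix an integer $\ell\ge60/\gamma'$. Let $\Lambda$ be the $L$-neighbourhood of $R\cup R'$. We claim that the following hold with probability tending to $1$.
\begin{enumerate}[(i)]
\item Every particle that visits $\Lambda$ during $W_k$ or $W_{k+1}$ moves by less than $L^{-b/3}$ during that window.
\item At times $u$ and $u'$, every disc of radius $30\ell$ in $\Lambda$ contains at most $5\log L/\log\log L$ particles.
\item For all $x,y\in\Lambda\cap L^{-1}\ZZ^2$ with $|x-y|\le50\ell$, we have
\[
\sum_{w\in\Pi}\psi\big(w(u)-x,\,w(u')-y\big)\le\gamma'\log L .
\]
\end{enumerate}
Items (i) and (ii) follow from Gaussian and Poisson tail bounds. For (iii), note that $D$ has Gaussian tails and that, given the displacement of $w$, the position $w(u)$ is distributed according to Lebesgue measure. So for every $\beta>0$ the integral $\int(e^{\beta\psi}-1)\,d\mu$ is bounded by a constant depending on $\beta$ and $\ell$. Take $\beta=7/\gamma'$, and apply Markov's inequality and a union bound over at most $CL^6$ pairs.

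Condition on the paths of all particles during the two windows, and assume (i)--(iii) and the conclusion of Lemma~\ref{lem:many}. Let $\Gamma$ be the crossing of $R$ at a test time $s$. Let $z$ be one of the points given by Lemma~\ref{lem:many}, lying on the crossing $\Gamma'$ of $R'$ at time $s'$.

The path $\Gamma$ has points $z_1,\dots,z_\ell$ at distances $20,40,\dots,20\ell$ from $z$. The discs $B(z_i,9)$ are disjoint, so by (ii) one of them contains at most $K=5\log L/(\ell\log\log L)$ particles at time $u$. Apply Lemma~\ref{lem:clear} there at time $s$, and use (i). We obtain a point $x\in L^{-1}\ZZ^2$ with the following properties. It is joined to $\Gamma$ by a short vacant path at time $s$. It stays at distance at least $1+\kappa/2$ from all particles throughout $W_k$. At time $u$, at most $K$ particles are within distance $2$ of it. In the same way we obtain a point $y$ for $\Gamma'$, $W_{k+1}$ and $u'$, and we have $|x-y|\le50\ell$.

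Let the target move linearly from $x$ to $y$ during $[u,u']$. Relative to the target, the particles are independent Brownian bridges. By Lemma~\ref{lem:bridge} and (iii), it is undetected with conditional probability at least
\[
(\kappa/2)^{2K}L^{-\gamma'}\ge L^{-2\gamma'}=L^{-\alpha\gamma/2}.
\]
Call $z$ \emph{open} if this move evades the particles that are within distance $r/3$ of $z$ at time $u$. These events are conditionally independent for the $cL^{\alpha\gamma}$ points $z$. So one of the points is open, except with probability $\exp(-cL^{\alpha\gamma/2})$, and we can take a union bound over the $M$ test times $s$.

Finally, with probability tending to $1$, no particle that visits $\Lambda$ during $[u,u']$ moves by $r/4$ in that interval. Then the move at an open point evades all particles, and $R$ feeds $R'$.\qed

\section{Random walks on $\ZZ^d$}\label{sec:lattice}

Consider now the model of~\cite{SS}. The particles are rate-one simple random walks on $\ZZ^d$, and detection occurs when the target shares a site with a particle. Trajectories make nearest-neighbour jumps and satisfy $|g(s)-g(s')|\le\max(S|s-s'|,1)$, where $S<\infty$. Define $\rho_t$ and $\ldet(S)$ as before. Then Theorem~\ref{thm:main} holds with $2\pi$ replaced by $\pi$. The following changes to Sections~\ref{sec:main} and~\ref{sec:prop} suffice.

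Volumes are replaced by cardinalities, and the side of a cell is rounded to an integer. Trajectories separated by waiting periods of length $2/S$ can be concatenated, so we take $t_*=1+C/S$. Lemma~\ref{lem:speed} is deterministic, since $S<\infty$. The transition kernel is again a product of symmetric unimodal kernels, with $p_s\le Cs^{-d/2}$, so the proof of Lemma~\ref{lem:mix} is unchanged.

In Section~\ref{sec:prop} the cloud consists of ordinary particles, and no final rescaling is needed. In Lemma~\ref{lem:cloud}(ii) we take $v^j(s+j)=w(s+j)$, and replace $\vol B(0,\eps)$ by $1$. In Lemma~\ref{lem:var} the martingales are represented as integrals with respect to the compensated counting processes of the jumps of each particle in each direction. These are again orthogonal for different particles, and the same computation applies.

Finally, in the plane $p_s(0)\sim1/(\pi s)$ instead of $1/(2\pi s)$. In Steps~3 and~4 this multiplies $G$ by $2+o(1)$ and replaces $2\pi$ by $\pi$ in the definitions of $V$ and $\kappa_t$.

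\end{document}
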